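\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Uniform density of values of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

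\begin{document}
\begin{abstract}
We study how well the values of one random form of degree $d$ in $n$ variables, at integer vectors of norm at most $t$, approximate all targets in an interval. Kelmer and Yu obtained the accuracy $t^{-\kappa}$ for $\kappa<\frac{n-d}{2}$, half of the pigeonhole exponent, and asked whether this loss is necessary. Using multilinear estimates for the lattice point discrepancy, we show that for $d\geq 3$ their polynomials admit every $\kappa<(1-\frac1n)(n-d)$, and that when all coefficients are random the exponent is within $O_d(n^{2-d})$ of $n-d$. For ternary quadratic forms we obtain the exponent $5/7$, and for random smooth homogeneous functions the full exponent $n-d$. In each case the number of solutions is asymptotically at least the expected one.
\end{abstract}
\maketitle

\section{Introduction}
By Margulis' solution \cite{Margulis} of the Oppenheim conjecture, an irrational non-degenerate indefinite quadratic form in $n\geq 3$ variables takes a dense set of values on $\Z^n$. To measure this density, for a form $F$ of degree $d<n$ and a target $\xi\in\R$, one asks for which $\kappa$ the system
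\begin{equation}\label{e:main}
|F(v)-\xi|<t^{-\kappa},\qquad \|v\|\leq t
\end{equation}
has an integer solution once $t$ is large. About $t^n$ values fall in a range of length $t^d$, so the natural guess is $\kappa<n-d$. For generic forms this was predicted by Ghosh, Gorodnik and Nevo \cite{GGN}, who proved it for ternary quadratic forms. Athreya and Margulis \cite{AM} proved it for quadratic forms and $\xi=0$.

Kelmer and Yu \cite{KY} treated any fixed target and any even degree. For $n=p+q$ with $p,q\geq 1$ let
$$F_0(v)=\sum_{i=1}^p v_i^d-\sum_{i=p+1}^n v_i^d,$$
and let $Y^{(d)}_{p,q}$ be the space of forms $F_0(vg)$ with $g\in\SL_n(\R)$, with the measure class coming from Haar measure. They showed that for each $\xi$ and each $\kappa<n-d$, almost every $F\in Y_{p,q}^{(d)}$ has the expected number of solutions to \eqref{e:main}.

The exceptional set in these results depends on $\xi$, so they do not bound the gaps between the values of any one form. For this one has to solve \eqref{e:main} for all $\xi$ in an interval at once. This uniform problem was studied by Bourgain \cite{Bourgain} for diagonal ternary quadratic forms, and by Ghosh and Kelmer \cite{GK}, who obtained $\kappa<\frac12$ for general ternary forms. In \cite{KY} it is shown that if the targets lie in $[-t^\eta,t^\eta]$ with $\eta<\min\{d,n-d\}$, then one can take
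\begin{equation}\label{e:KY}
\kappa<\frac{n-d-\eta}{2}.
\end{equation}
Half of the exponent is lost, even for bounded targets, and the authors of \cite{KY} ask whether this reflects the truth or only their method.

In this paper we recover most of this loss for forms of degree $d\geq3$, and part of it for ternary quadratic forms. Write
$$\cN_F(I,t)=\#\{v\in\Z^n\setminus\{0\}: F(v)\in I,\ \|v\|\leq t\},$$
and let $c_F$ be the integral of $\|\nabla F\|^{-1}$ over the non-singular part of the cone $F=0$ in the unit ball. The expected size of $\cN_F(I,t)$ is then $c_F|I|t^{n-d}$. We say that $F$ is \emph{$(\kappa,\eta)$-dense} if
\begin{equation}\label{e:dense}
\liminf_{t\to\infty}\ \inf_I\ \frac{\cN_F(I,t)}{|I|\,t^{n-d}}\geq c_F,
\end{equation}
where the infimum is over all intervals $I\subseteq[-t^\eta,t^\eta]$ with $|I|\geq t^{-\kappa}$. This is a uniform version, for shrinking intervals, of the lower bound of Dani and Margulis \cite{DM}. Throughout we take $\kappa>0$.

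\begin{thm}\label{t:orbit}
Let $d\geq 3$ and $n=p+q>d$ with $p,q\geq1$. If $0\leq\eta<d$ and
$$\kappa<\frac{(n-1)(n-d)-\eta}{n},$$
then almost every $F\in Y^{(d)}_{p,q}$ is $(\kappa,\eta)$-dense.
\end{thm}

Taking $\eta$ small, we see that for bounded targets the loss in the exponent is less than one, whatever the values of $n$ and $d$.

\begin{cor}
Let $n,d$ be as in Theorem \ref{t:orbit} and let $\kappa<n-d-1+\frac dn$. For almost every $F\in Y_{p,q}^{(d)}$, every $N>0$ and all sufficiently large $t$,
$$\sup_{|\xi|\leq N}\ \min_{v\in\Z^n,\ \|v\|\leq t}|F(v)-\xi|<t^{-\kappa}.$$
\end{cor}

For ternary quadratic forms we improve the exponent $1/2$ of \cite{GK,KY} as follows.

\begin{thm}\label{t:ternary}
If $0\leq \eta<\frac16$ and $\kappa<\frac{5-2\eta}{7}$, then almost every indefinite ternary quadratic form is $(\kappa,\eta)$-dense. The same holds for almost every form in $Y^{(2)}_{2,1}$.
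\end{thm}

The method gives more when the family has more parameters. For the space of all real forms of degree $d$, with Lebesgue measure, put
$$k_{n,d}=\left\lceil\frac1n\binom{n+d-1}{d}\right\rceil-1.$$

\begin{thm}\label{t:all}
Let $n,d\geq 3$ and $k=k_{n,d}$.
\begin{enumerate}
\item If $n>d$, $0\leq \eta<d$ and $\kappa<\frac{k(n-d)-\eta}{k+1}$, then almost every indefinite form of degree $d$ in $n$ variables is $(\kappa,\eta)$-dense.
\item If $d$ is even and $\vartheta<\frac{k}{k+1}\cdot\frac nd$, then for almost every positive definite form $F$ of degree $d$ in $n$ variables and all sufficiently large $X$, the interval $[X,X+X^{1-\vartheta}]$ contains a point of $F(\Z^n)$.
\end{enumerate}
\end{thm}

For bounded targets the exponent in (1) falls short of $n-d$ by $\frac{n-d}{k+1}=O_d(n^{2-d})$. For example, for quartic forms in five variables it is $13/14$, where the pigeonhole exponent is $1$. In (2) the mean spacing of the values is of order $X^{1-n/d}$.

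With infinitely many parameters the loss disappears. Let $f$ be a smooth function on the unit sphere and let $P_1,P_2,\ldots$ be a basis of spherical harmonics. Fix $b_j>0$ such that $\sum_jb_j\|P_j\|_{C^l}<\infty$ for every $l$, and let $\omega_j$ be independent and uniform in $(-1,1)$. Consider the random function
\begin{equation}\label{e:smooth}
F(v)=\|v\|^d\Big(f+\sum_{j\geq 1}b_j\omega_jP_j\Big)\Big(\frac{v}{\|v\|}\Big).
\end{equation}

\begin{thm}\label{t:smooth}
Let $2\leq d<n$. Almost surely, the function \eqref{e:smooth} is $(\kappa,\eta)$-dense for all $\kappa<n-d$ and $0\leq\eta<d$. Moreover, $c_F>0$ almost surely on the event that $F$ takes both signs.
\end{thm}

\begin{rem}
We expect that the exponent $n-d$ also holds uniformly for random polynomials, but we do not prove this. Our results give only the lower bound \eqref{e:dense}, whereas in the smaller range \eqref{e:KY} an asymptotic formula with a power saving is proved in \cite{KY}. We also do not treat quadratic forms in four or more variables.
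\end{rem}

\subsection{Outline of proof}
Let $V=|I|t^{n-d}$. Rogers' second moment formula \cite{Rogers} shows that a given interval $I$ receives too few values with probability $O(V^{-1})$. Summing this over $t^{\eta+\kappa}$ intervals gives \eqref{e:KY}. We replace $V^{-1}$ by $t^\e V^{-k}$, where $k$ is at most the number of parameters divided by $n-1$.

To do so we cut the cone $F=0$ into small pieces. A piece cannot lose more points than it is expected to have, so a deficit in the total count forces a deficit on many pieces. Among these we can select pieces in general position. It is therefore enough to bound a product of discrepancies of different pieces, and no high moment of a single discrepancy is needed. The passage to transversal pieces is in the spirit of Bourgain and Guth \cite{BG}. Since we only want a lower bound, their ``narrow'' case does not arise.

The square of one discrepancy is a sum over pairs of lattice points in one piece. The values of $F$ at two nearby points are governed by the gradient of $F$. Suppose that the gradients at $k$ points can be varied independently within the family. Then the mean square of the product of the $k$ discrepancies obeys the bound that would hold if they were independent. We prove this in section \ref{s:multi}, after some preliminaries in section \ref{s:setup}. Integrating over the coefficients, one tuple of lattice points at a time, is familiar from the study of correlations of values of generic forms, see VanderKam \cite{VanderKam}.

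Ternary quadratic forms have five parameters up to scaling, and each piece of the cone uses two of them. This suggests the fractional value $k=5/2$. We obtain it in section \ref{s:ternary} from a multilinear Kakeya inequality of Bennett, Bez, Flock and Lee \cite{BBFL}. In section \ref{s:uniform} we deduce the theorems. The number $k_{n,d}$ comes from the interpolation theorem of Alexander and Hirschowitz \cite{AH}.

\section{Setup and some preliminary results}\label{s:setup}
\subsection{Notation}
Fix $n\geq 3$ and $d\geq 2$. By a \emph{family} we mean a smooth function $(u,x)\mapsto F_u(x)$ on $U\times(\R^n\setminus\{0\})$, with $U\subseteq\R^m$ open, such that $F_u(\lambda x)=\lambda^dF_u(x)$ for $\lambda>0$. We write $\nabla F_u$ for the gradient in $x$, and
$$y_u(x)=\nabla_uF_u(x)\in\R^m$$
for the gradient in the parameter. We say that $x_1,\ldots,x_k$ are \emph{independent at $u$} if the $nk$ vectors $\partial_jy_u(x_i)$, with $1\leq j\leq n$ and $1\leq i\leq k$, are linearly independent. Equivalently, the map
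\begin{equation}\label{e:jets}
P\mapsto(\nabla P(x_1),\ldots,\nabla P(x_k))\in\R^{nk}
\end{equation}
is onto, where $P$ ranges over the span of the functions $\partial F_u/\partial u_1,\ldots,\partial F_u/\partial u_m$.

For non-zero vectors we put $\alpha(v,v')=\big\|\frac{v}{\|v\|}-\frac{v'}{\|v'\|}\big\|$. Lebesgue measure is denoted by $\vol$. We rescale lattice points by $1/t$, so that the target becomes an interval with center $a$ and length $\delta$. We always put
$$V=\delta t^n\qquad\text{and assume that}\qquad 1\leq V\leq t^{n-2}.$$
The constants implied by $O$, $\ll$ and $\asymp$ may depend on the family, on fixed neighborhoods and test functions, and on $\e$. They do not depend on $t,a,\delta$, or on the frequencies $R$ introduced below. The parameter $t$ is taken sufficiently large.

\subsection{A counting lemma}
\begin{Lem}\label{l:pairs}
For $\alpha\geq0$, the number of pairs $v,v'\in\Z^n$ with $\|v\|\asymp\|v'\|\asymp t$ and $\alpha(v,v')\leq\alpha$ is $O(t^n+t^{2n}\alpha^{n-1})$.
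\end{Lem}
\begin{proof}
We may assume that $\alpha$ is smaller than a suitable constant. After permuting coordinates we then have $|v_1|\asymp|v_1'|\asymp t$. Fix $v_1,v_1'$ and let $g$ be their greatest common divisor. For $j\geq2$ the integer $v_1v_j'-v_jv_1'$ is a multiple of $g$ of size $O(\alpha t^2)$, and each of its values is attained by $O(g)$ pairs $(v_j,v_j')$ of size $O(t)$. The number of pairs $v,v'$ is therefore
\begin{displaymath}
\ll\sum_{g\ll t}\frac{t^2}{g^2}(g+\alpha t^2)^{n-1}\ll t^n+t^{2n}\alpha^{n-1}.\qedhere
\end{displaymath}
\end{proof}

\subsection{The discrepancy}
Let $h$ be a real Schwartz function on $\R$ whose Fourier transform has compact support. For real $\psi\in C_c^\infty(\R^n\setminus\{0\})$ define
$$D_\psi(u)=\sum_{v\in\Z^n}\psi(v/t)\,h\Big(\frac{F_u(v/t)-a}{\delta}\Big)-t^n\int_{\R^n}\psi(x)\,h\Big(\frac{F_u(x)-a}{\delta}\Big)dx.$$
We split it according to frequency. Let $\beta$ be a smooth even function that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $R\geq1$ define $\chi_R$ by
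$$\widehat{\chi}_R(s)=\hat h(\delta Rs)(\beta(s)-\beta(2s)).$$
Then $\chi_R$ is real and $\widehat\chi_R$ is supported in $\frac12\leq|s|\leq 2$. Moreover $\chi_R=0$ unless $R\ll1/\delta$, and the $\chi_R$ lie in a bounded subset of the Schwartz space. Put
$$S_{\psi,R}(u)=\delta R\sum_{v\in\Z^n}\psi(v/t)\,\chi_R\big(R(F_u(v/t)-a)\big).$$

\begin{Lem}\label{l:dyadic}
Let $u$ range over a compact set on which $\nabla F_u$ has no zeros in $\supp\psi$, and let $0<\e<1$. Then
$$D_\psi(u)=\sum_RS_{\psi,R}(u)+O(1),$$
where $R$ runs over the $O(\log t)$ powers of two with $t^{1-\e}\leq R\ll1/\delta$.
\end{Lem}
\begin{proof}
Let $R_0$ be the least power of two with $R_0\geq t^{1-\e}$. Comparing Fourier transforms gives
$$h(z/\delta)=h_0(z)+\sum_R\delta R\,\chi_R(Rz),\qquad \hat h_0(s)=\delta\hat h(\delta s)\beta(2s/R_0).$$
The derivatives of order $j$ of $\psi(x)h_0(F_u(x)-a)$ are $O_j(R_0^j)$. Since $R_0<2t^{1-\e}$, Poisson summation shows that the sum of this function over $t^{-1}\Z^n$ is $t^n$ times its integral, up to $O(1)$.

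The push-forward of $\psi(x)dx$ under $F_u$ has a smooth compactly supported density, with derivatives bounded uniformly in $u$. The Fourier transform of $h(z/\delta)-h_0(z)$ is $O(\delta)$ and vanishes for $|s|\leq R_0/2$. Hence replacing $h_0(z)$ by $h(z/\delta)$ in the integral costs $O_j(t^n\delta R_0^{-j})$ for any $j$, which is $O(1)$.
\end{proof}

\section{Multilinear estimates}\label{s:multi}
The following estimate is the source of the gain over the second moment.

\begin{Prop}\label{p:product}
Suppose that $x_1,\ldots,x_k$ are independent at $u_0$. There are open balls $U_0\ni u_0$ and $\cO_i\ni x_i$ such that, for all real $\psi_i\in C_c^\infty(\cO_i)$ and all $R_i\geq1$,
$$\int_{U_0}\prod_{i=1}^kS_{\psi_i,R_i}(u)^2\,du\ll\prod_{i=1}^k\big(\delta R_iV+V^2R_i^{2-n}\big).$$
\end{Prop}
\begin{proof}
Let $w\geq 0$ be smooth, equal to $1$ on $U_0$ and compactly supported in the doubled ball $2U_0$. Insert $w$ and expand the squares. For each choice of $v_i,v_i'\in\Z^n\cap t\cO_i$, with $1\leq i\leq k$, we get the integral
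$$J=\int w(u)\prod_{i=1}^k\chi_{R_i}\big(R_i(F_u(v_i/t)-a)\big)\,\chi_{R_i}\big(R_i(F_u(v_i'/t)-a)\big)\,du.$$
We claim that if the balls are small enough then, with $\alpha_i=\alpha(v_i,v_i')$,
\begin{equation}\label{e:term}
J\ll\prod_{i=1}^kR_i^{-1}(1+\alpha_iR_i)^{-n}.
\end{equation}

Write $v_i/t=\lambda_i\theta_i$ and $v_i'/t=\lambda_i'\theta_i'$, where $\theta_i,\theta_i'$ are unit vectors and $\lambda_i,\lambda_i'\asymp1$. Write $\theta_i'=\theta_i+\alpha_ie_i$ with $\|e_i\|=1$, choosing any $e_i\perp\theta_i$ when $\alpha_i=0$. Define
\begin{equation}\label{e:coord}
A_i(u)=F_u(\theta_i),\qquad Z_i(u)=\int_0^1e_i\cdot\nabla F_u(\theta_i+s\alpha_ie_i)\,ds,
\end{equation}
so that $F_u(\theta_i')=A_i(u)+\alpha_iZ_i(u)$. All derivatives of $A_i$ and $Z_i$ are bounded independently of the lattice points.

Let $\theta_i^0=x_i/\|x_i\|$. On $2U_0$ the gradient of $Z_i$ is close to the derivative of $y_{u_0}$ at $\theta_i^0$ in the direction $e_i$. By Euler's identity, the gradient of $A_i$ is close to the derivative in the direction $\theta_i^0/d$. Also $e_i$ is nearly orthogonal to $\theta_i^0$. The errors in these statements tend to zero with the radii of the balls. By independence and homogeneity, the matrix formed by these $2k$ gradients has least singular value bounded below, uniformly in the lattice points.

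We can therefore complete $(A_1,\ldots,A_k,Z_1,\ldots,Z_k)$ by $m-2k$ linear functions to a map whose Jacobian on $2U_0$ is close to a constant matrix with bounded inverse. This map is a diffeomorphism from $2U_0$ onto its image, and the derivatives of its inverse are uniformly bounded. In the new coordinates $(A,Z,z)$ we have
$$J=\int\tilde w(A,Z,z)\prod_{i=1}^k\chi_{R_i}\big(R_i(\lambda_i^dA_i-a)\big)\,\chi_{R_i}\big(R_i(\lambda_i'^{\,d}(A_i+\alpha_iZ_i)-a)\big)\,dZ\,dA\,dz,$$
where $\tilde w$ has bounded support and bounded derivatives of every order.

For fixed $A$ and $z$, the second factor with index $i$ is a superposition, of bounded total mass, of exponentials in $Z_i$ with frequency $\asymp\alpha_iR_i$. The first factors do not involve $Z$. By the decay of the Fourier transform of $\tilde w$ in $Z$, the integral in $Z$ of $\tilde w$ times the second factors is $O(\prod_i(1+\alpha_iR_i)^{-n})$. Integrating the absolute values of the first factors in $A$ gives $O(\prod_iR_i^{-1})$. This proves \eqref{e:term}.

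The right side of \eqref{e:term} is a product, so we can sum over each pair separately. Lemma \ref{l:pairs} and a dyadic decomposition in $\alpha$ give
$$(\delta R)^2\sum_{v,v'}R^{-1}(1+\alpha(v,v')R)^{-n}\ll\delta^2R\,(t^n+t^{2n}R^{1-n})=\delta RV+V^2R^{2-n},$$
which concludes the proof.
\end{proof}

\begin{Prop}\label{p:tail}
Suppose that $x_1,\ldots,x_k$ are independent at $u_0$ and that $\nabla F_{u_0}(x_i)\neq0$ for all $i$. There are open balls $U_0\ni u_0$ and $\cO_i\ni x_i$ such that, for all real $\psi_i\in C_c^\infty(\cO_i)$ and all $\gamma,\e>0$,
\begin{equation}\label{e:tail}
\vol\{u\in U_0: |D_{\psi_i}(u)|\geq\gamma V\text{ for all }i\}\ll_{\gamma} t^\e V^{-k}.
\end{equation}
\end{Prop}
\begin{proof}
We may assume that $V$ is large. Shrink the balls of Proposition \ref{p:product} so that Lemma \ref{l:dyadic} applies. If $u$ lies in the set in question, then for each $i$ there is a power of two $R_i$, with $t^{1-\e}\leq R_i\ll1/\delta$, for which $|S_{\psi_i,R_i}(u)|\gg V/\log t$. In this range
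$$\delta R_iV+V^2R_i^{2-n}\ll t^{n\e}V,$$
because $V\leq t^{n-2}$. Apply Proposition \ref{p:product} and Chebyshev's inequality to each of the $O(\log^kt)$ choices of $(R_1,\ldots,R_k)$, and rename $\e$.
\end{proof}

\section{Ternary quadratic forms}\label{s:ternary}
In this section $n=3$ and $d=2$. Fix a non-degenerate indefinite form $Q_0$ and identify forms with symmetric matrices. The space
$$\cH=\{P:\tr(PQ_0^{-1})=0\}\cong\R^5$$
is a complement to $\R Q_0$. We consider the family $Q_u=Q_0+u$, with $u$ near $0$ in $\cH$. Thus $Q_u(x)=Q_0(x)+u\cdot y(x)$, where $y(x)$ does not depend on $u$.

Every single point $x\neq0$ is independent. Indeed, if $P\mapsto\nabla P(x)$ did not map $\cH$ onto $\R^3$, then $Q_0^{-1}$ would be the symmetric product of $x$ with another vector, and would have rank at most two. In particular $y$ induces an immersion of projective spaces.

\begin{Prop}\label{p:ternary}
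Let $x_1,\ldots,x_5$ be pairwise non-proportional points on the cone $Q_0=0$. There are open balls $U_0\ni0$ and $\cO_i\ni x_i$ for which \eqref{e:tail} holds, with five functions $\psi_i$ and with $k=5/2$, whenever
\begin{equation}\label{e:range}
|a|\leq t^{-7/4},\qquad 1\leq V\leq t^{1/3}.
\end{equation}
\end{Prop}

\subsection{A Kakeya inequality}
Let $T_i\subset\R^5$ be the plane spanned by the derivatives of $y$ at $x_i$ in the directions tangent to the cone. It contains $y(x_i)$. Given $\nu>0$, an \emph{$i$-plank of width $r$} is the $r$-neighborhood of an affine $3$-plane whose direction is within $\nu$ of $T_i^\perp$.

We use the following case of \cite[Theorem 1.2]{BBFL}, combined with the finiteness criterion for Brascamp--Lieb constants in \cite{BCCT}. Let $L_i$ be the orthogonal projection onto $T_i$, and suppose that
\begin{equation}\label{e:BL}
\sum_{i=1}^5\dim L_i(E)\geq2\dim E\qquad\text{for every subspace }E\subseteq\R^5.
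\end{equation}
Then there is $\nu>0$ with the following property. If $G_i=\sum_Tc_T1_T$ is a non-negative combination of indicator functions of $i$-planks of width $r\leq1$, then
\begin{equation}\label{e:kakeya}
\int_{[-1,1]^5}\prod_{i=1}^5G_i^{1/2}\ll_\e r^{-\e}\prod_{i=1}^5\mathfrak m(G_i)^{1/2},\qquad \mathfrak m(G_i):=r^2\sum_Tc_T.
\end{equation}
In \cite{BBFL} all the weights equal one. The weighted form follows by repeating planks, homogeneity and approximation.

\begin{Lem}
Condition \eqref{e:BL} holds.
\end{Lem}
\begin{proof}
Parametrize the conic $Q_0=0$ by the projective line. Restriction to the conic identifies $\cH$ with the space of binary quartics. The kernel $N_i$ of $L_i$ then consists of the multiples of $\ell_i^2$, where $\ell_1,\ldots,\ell_5$ are pairwise non-proportional linear forms. So $N_i\cap N_j=\R\ell_i^2\ell_j^2$, and triple intersections vanish.

Put $r_i=\dim L_i(E)$. For $i\neq j$ we have $r_i+r_j\geq\dim E-1$. If $\dim E=1$ then at most two of the $r_i$ vanish, and if $\dim E=2$ then at most one does. If $\dim E=4$ then $\sum r_i\geq9$, and if $\dim E=5$ then $\sum r_i=10$.

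If $\dim E=3$, then \eqref{e:BL} can fail only when every $r_i$ equals $1$. In that case the planes $E\cap N_1$ and $E\cap N_j$ meet non-trivially, so $\ell_1^2\ell_j^2\in E$ for all $j>1$. These vectors span $N_1$. Hence $E=N_1$ and $r_1=0$, a contradiction.
\end{proof}

\subsection{A local estimate}
For $u\in U_0$ consider the two-dimensional cones
$$\Gamma_i(u)=\{s\,y(x): s\in\R\setminus\{0\},\ x\in2\cO_i,\ Q_u(x)=0\}.$$
If $U_0$ and the $\cO_i$ are small, these are smooth surfaces whose tangent planes are within $\nu$ of $T_i$. Their curvature at distance $R$ from the origin is $O(1/R)$.

The next lemma is a multilinear restriction estimate in which the five frequencies may differ. It follows from \eqref{e:kakeya} by the induction on scales of Bennett, Carbery and Tao \cite{BCT}. Fix a Schwartz function $\phi$ on $\R^5$ with $|\phi|\geq1$ on the unit ball and with $\hat\phi$ supported in the ball of radius $\frac12$. Put $\phi_{z,r}(u')=\phi((u'-z)/r)$.

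\begin{Lem}\label{l:local}
Let $u\in U_0$, $1\leq R_i\ll1/\delta$ and $0<r\leq1$. Suppose that $g_i\in L^2(\R^5)$ has Fourier support within distance $1/r$ of $\{\zeta\in\Gamma_i(u):\|\zeta\|\asymp R_i\}$. Then for every ball $B$ of radius $r$,
$$r^{-5}\int_B\prod_{i=1}^5|g_i|\ll t^\e\prod_{i=1}^5\Big(r^{-5}\int_{\R^5}|g_i|^2\Big)^{1/2}.$$
\end{Lem}
\begin{proof}
Let $\Lambda(r)$ be the best constant in this inequality, in place of $t^\e$. For $r\leq\delta$ the Fourier supports lie in a ball of radius $O(1/r)$. Then $|g_i|^2\ll r^{-5}\int|g_i|^2$, so $\Lambda(r)\ll1$.

Let $K=t^\e$, and let the $g_i$ satisfy the hypothesis at scale $Kr$. The functions $\phi_{z,r}g_i$ satisfy it at scale $r$. Averaging over $z$, for a ball $B$ of radius $Kr$ we get
\begin{equation}\label{e:step}
\int_B\prod_i|g_i|\ll\Lambda(r)\int_{2B}\prod_iG_i(z)^{1/2}dz,\qquad G_i(z)=r^{-5}\int|\phi_{z,r}g_i|^2.
\end{equation}
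The trivial bound for $G_i$ gives $\Lambda(Kr)\ll K^{25/2}\Lambda(r)$.

Suppose now that no $R_ir$ lies in $[1/K,K]$. Decompose $g_i=\sum_\tau g_{i,\tau}$ by restricting $\hat g_i$ to the cubes $\tau$ of a grid of side $1/r$. The Fourier supports of the functions $\phi_{z,r}g_{i,\tau}$ have bounded overlap, so
$$G_i(z)\ll\sum_\tau r^{-5}\int|\phi_{z,r}g_{i,\tau}|^2.$$
Each $\hat g_{i,\tau}$ is supported in a box with two sides of length $O(1/r)$, parallel to a plane within $\nu$ of $T_i$, and three sides of length $O(1/(Kr))$. When $R_ir>K$ this follows from the curvature bound. When $R_ir<1/K$ the whole Fourier support has diameter $O(1/(Kr))$.

It follows that $|g_{i,\tau}|^2\ll|g_{i,\tau}|^2*w_\tau$, where $w_\tau$ is a rapidly decreasing probability density adapted to the dual box, of dimensions $r\times r\times Kr\times Kr\times Kr$. Thus $G_i$ is bounded by a combination $\sum_Tc_T1_T$ of indicator functions of such boxes, with
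$$r^2(Kr)^3\sum_Tc_T\ll\sum_\tau\int|g_{i,\tau}|^2=\int|g_i|^2.$$
Each box lies in an $i$-plank of width $r$. Rescaling $2B$ to unit size and applying \eqref{e:kakeya} in \eqref{e:step} gives $\Lambda(Kr)\ll K^\e\Lambda(r)$.

Since $\delta\geq t^{-3}$, any $r\leq1$ is reached from a scale below $\delta$ in $O(1/\e)$ steps. At most $15$ of them need the trivial bound. Hence $\Lambda(r)\ll t^{O(\e)}$, and we rename $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ternary}]
Let $\e$ be small and write $S_i=S_{\psi_i,R_i}$. As in the proof of Proposition \ref{p:tail}, it suffices to bound the measure of the set where $|S_i|\gg V/\log t$ for all $i$, for fixed frequencies $t^{1-\e}\leq R_i\ll1/\delta$.

If $\delta R_i<V^{-3/2}$ for some $i$, we apply Proposition \ref{p:product} to the single point $x_i$. It bounds this measure by
$$O\big((\delta R_i/V+1/R_i)\log^2t\big)=O(V^{-5/2}\log^2t).$$
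So assume that $\delta R_i\geq V^{-3/2}$ for all $i$. By Chebyshev's inequality it is enough to show that
\begin{equation}\label{e:five}
\int_{U_0}\prod_{i=1}^5|S_i|\ll t^{O(\e)}V^{5/2}.
\end{equation}
Put $\rho=\delta^{1/2}t^{-\e}$. By \eqref{e:range} we have $|a|\leq\rho$ and
\begin{equation}\label{e:Rrho}
R_i\rho\geq V^{-2}t^{3/2-\e}\geq t^{1/2}\geq V.
\end{equation}
Below we omit errors that are smaller than any power of $t$.

For $u\in U_0$ let $S_i^u$ be the part of the sum $S_i$ coming from those $v$ with $|Q_u(v/t)|\leq\rho t^\e$. The other terms are negligible on the ball $B(u,\rho)$. As a function of the parameter, the term of $S_i^u$ corresponding to $x=v/t$ has Fourier support in $\{R_is\,y(x):\frac12\leq|s|\leq2\}$. Since $x$ is within $O(\rho t^\e)$ of the cone $Q_u=0$, this set is within distance $O(R_i\rho t^\e)=O(t^{-\e}/\rho)$ of $\Gamma_i(u)$. So Lemma \ref{l:local} applies to the functions $\phi_{u,\rho}S_i^u$ at scale $\rho$. Averaging over $u$ gives
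\begin{equation}\label{e:energy}
\int_{U_0}\prod_i|S_i|\ll t^\e\int_{U_0}\prod_iE_i(u)^{1/2}du,\qquad E_i(u)=\rho^{-5}\int|\phi_{u,\rho}S_i^u|^2.
\end{equation}

We now bound $E_i$ by a combination of $i$-planks of width $\rho$. Fix $i$, write $R=R_i$, and expand the square. For a pair $v,v'$ we use the notation $\alpha,\lambda,\lambda',\theta,e,A,Z$ of \eqref{e:coord}. Here $A$ and $Z$ are affine functions of $u$, with uniformly independent gradients. The contribution of the pair to $E_i(u)$ has the following properties.
\begin{itemize}
\item It is $O\big((\delta R)^2/(R\rho)\big)$.
\item It vanishes unless $\alpha\ll1/(R\rho)$. Indeed, the Fourier supports of the two terms are at distance $\gg\alpha R$, while $|\phi_{u,\rho}|^2$ has frequencies at most $1/\rho$.
\item It is negligible unless there is $u'$ within $\rho t^\e$ of $u$ for which both $Q_{u'}(v/t)$ and $Q_{u'}(v'/t)$ are within $t^\e/R$ of $a$.
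\end{itemize}
Hence the pair contributes only at points $u$ where
\begin{equation}\label{e:slabs}
|A(u)|\ll\rho t^\e,\qquad \Big|Z(u)-\frac{a}{\alpha}\big(\lambda'^{-2}-\lambda^{-2}\big)\Big|\ll t^\e\Big(\rho+\frac{1}{\alpha R}\Big)\ll\frac{t^\e}{\alpha R},
\end{equation}
the second condition being absent when $\alpha=0$.

Let $\alpha_0=t^{2\e}(|a|+1/R)$. Suppose that $\alpha>\alpha_0$ and that \eqref{e:slabs} holds for some $u\in U_0$. Then $Z(u)=O(t^{-\e})$, so $e$ is nearly tangent to the cone $Q_u=0$. If $U_0$ and $\cO_i$ were chosen small enough, the gradients of $A$ and $Z$ span a plane within $\nu$ of $T_i$. The set \eqref{e:slabs} is then covered by $O(t^{2\e}/(\alpha R\rho))$ $i$-planks of width $\rho$.

If $\alpha\leq\alpha_0$ we use only the first condition in \eqref{e:slabs}. The gradient $y(\theta)$ of $A$ is close to $T_i$, so the part of this slab in $U_0$ is covered by $O(t^\e/\rho)$ $i$-planks of width $\rho$.

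Thus $E_i\leq G_i$ on $U_0$, where $G_i$ is a combination of $i$-planks of width $\rho$ with
$$\mathfrak m(G_i)\ll t^{2\e}(\delta R)^2\Bigg(\sum_{\alpha_0<\alpha(v,v')\ll1/(R\rho)}\frac{1}{\alpha(v,v')R^2}+\sum_{\alpha(v,v')\leq\alpha_0}\frac1R\Bigg).$$
By Lemma \ref{l:pairs}, applied dyadically in the first sum,
$$\mathfrak m(G_i)\ll t^{O(\e)}\Big(\delta RV+\frac{V^2}{R\rho}+V^2Ra^2+\frac{V^2}{R}\Big)\ll t^{O(\e)}V.$$
In the last step we used \eqref{e:Rrho} and $VRa^2\ll t^3a^2\leq1$. Now \eqref{e:five} follows from \eqref{e:energy} and \eqref{e:kakeya}.
\end{proof}

\section{Uniform approximation}\label{s:uniform}
We first turn the multilinear bounds into a bound for the probability of a deficit. For $b\in\{0,1\}$ let
$$M_b(u)=\{x\neq0:F_u(x)=b,\ \nabla F_u(x)\neq0\},$$
and let $\sigma$ be surface measure on $M_b(u)$ divided by $\|\nabla F_u\|$. We say that the family has \emph{order $k$ at $(u,b)$} in either of the following cases.
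\begin{enumerate}
\item Almost every $k$-tuple in $M_b(u)^k$ is independent at $u$.
\item The family is that of section \ref{s:ternary}, with $u=0$, $b=0$ and $k=5/2$. In this case we always assume \eqref{e:range}.
\end{enumerate}

\begin{Prop}\label{p:deficit}
Suppose that the family has order $k$ at $(u_0,b)$. Let $W\subseteq\R^n$ be open and let $0<c<\sigma(M_b(u_0)\cap W)$. There is a neighborhood $U_0$ of $u_0$ such that, for $a$ sufficiently close to $b$ and every $\e>0$,
$$\vol\Big\{u\in U_0:\#\{v\in\Z^n\cap tW:v\neq0,\ |F_u(v/t)-a|<\tfrac\delta2\}<cV\Big\}\ll t^\e V^{-k}.$$
\end{Prop}
\begin{proof}
Choose a smooth $0\leq\Psi\leq1$, compactly supported in $W\cap\{x\neq0:\nabla F_{u_0}(x)\neq0\}$, and $\gamma\in(0,\frac13)$, such that
$$(1-3\gamma)(\sigma(\Psi)-\gamma)>c.$$
In the definition of the discrepancy take $h\leq1_{(-1/2,1/2)}$ with $\int h>1-\gamma$. To get such an $h$, start from a Selberg minorant \cite{Vaaler} and multiply it by a band-limited Schwartz function that has values in $[0,1]$ and is close to $1$ on a long interval.

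Let $\ell=k$ in case (1) and $\ell=5$ in case (2). Proposition \ref{p:tail} or Proposition \ref{p:ternary} applies to an open set of full measure in $M_b(u_0)^\ell$. Choose a compact subset $\cK$ of this set whose complement has $(\Psi\sigma)^\ell$-measure less than $\gamma^\ell$. Cover $\cK$ by finitely many of the products $\cO_1\times\cdots\times\cO_\ell$ given by these propositions.

Write $\Psi=\sum_j\psi_j$ as a finite sum of non-negative smooth functions. Call $(j_1,\ldots,j_\ell)$ \emph{good} if $\prod_i\supp\psi_{j_i}$ meets $\cK$. If the supports have small enough diameter, each such product lies in one member of our cover. Then \eqref{e:tail} holds for all good tuples on a common neighborhood $U_0$. The tuples that are not good satisfy
\begin{equation}\label{e:bad}
\sum\prod_{i=1}^\ell\sigma(\psi_{j_i})<\gamma^\ell.
\end{equation}
Discard the $\psi_j$ with $\sigma(\psi_j)=0$. By the coarea formula,
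$$\frac1\delta\int\psi_j(x)\,h\Big(\frac{F_u(x)-a}{\delta}\Big)dx\longrightarrow\sigma(\psi_j)\int h\qquad\text{as }(u,a,\delta)\to(u_0,b,0).$$
Since $\delta\leq t^{-2}$, after shrinking $U_0$ we may assume that the left side is at least $(1-2\gamma)\sigma(\psi_j)$ for every $j$.

For $u\in U_0$ let $\cL(u)$ be the set of $j$ with $D_{\psi_j}(u)\leq-\gamma\sigma(\psi_j)V$. Suppose that $\sum_{j\in\cL(u)}\sigma(\psi_j)<\gamma$. Counting only with the weights $\psi_j$ for $j\notin\cL(u)$, we find at least
$$(1-3\gamma)(\sigma(\Psi)-\gamma)V>cV$$
lattice points. Otherwise \eqref{e:bad} shows that $\cL(u)^\ell$ contains a good tuple. There are finitely many good tuples, and by \eqref{e:tail} each of them lies in $\cL(u)^\ell$ only for a set of $u$ of measure $O(t^\e V^{-k})$.
\end{proof}

\begin{Prop}\label{p:dense}
Suppose that the family has order $k$ at $(u_0,0)$, that $n>d$, and that
\begin{equation}\label{e:exponents}
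0\leq\eta<d,\qquad (k+1)\kappa+\eta<k(n-d).
\end{equation}
In case \emph{(2)} assume also that $\eta<\frac16$. Then for any $0<c<c_{F_{u_0}}$, the lower limit in \eqref{e:dense} is at least $c$ for $F=F_u$ and almost every $u$ in a neighborhood of $u_0$.
\end{Prop}
\begin{proof}
Choose $\kappa'>\kappa$ that still satisfies \eqref{e:exponents}. In case (2) we can also arrange that $\kappa'\geq\frac23$. Let $t_j=e^{\sqrt j}$, so that $t_{j+1}/t_j\to1$ and every negative power of $t_j$ is summable.

Divide $\R$ into consecutive intervals of length $t_j^{-\kappa'}$, and keep the $O(t_j^{\eta+\kappa'})$ of them that meet $[-2t_j^\eta,2t_j^\eta]$. We apply Proposition \ref{p:deficit} to each one, with $W$ the open unit ball and
$$t=t_j,\qquad\delta=t_j^{-d-\kappa'},\qquad V=t_j^{n-d-\kappa'},\qquad |a|\ll t_j^{\eta-d}.$$
These parameters satisfy $1\leq V\leq t^{n-2}$, and in case (2) they satisfy \eqref{e:range}. The set of $u\in U_0$ for which one of these intervals contains fewer than $cV$ values therefore has measure
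$$O\big(t_j^{\eta+\kappa'-k(n-d-\kappa')+\e}\big).$$
For small $\e$ this is summable. By the Borel--Cantelli lemma, almost every $u\in U_0$ lies in only finitely many of these sets.

Now let $t_j\leq t<t_{j+1}$, and let $I\subseteq[-t^\eta,t^\eta]$ be an interval with $|I|\geq t^{-\kappa}$. Since $\kappa'>\kappa$, it contains $(1-o(1))|I|t_j^{\kappa'}$ of our intervals. For $u$ as above we get
$$\cN_{F_u}(I,t)\geq(c-o(1))|I|t^{n-d},$$
uniformly in $I$.
\end{proof}

We use Proposition \ref{p:dense} in the following way. Suppose that case (1) holds at $(u,0)$ for almost every $u\in U$. For each rational $c>0$, the set of such $u$ with $c_{F_u}>c$ is covered by countably many of the neighborhoods in the proposition. Hence almost every $F_u$ is $(\kappa,\eta)$-dense for all pairs satisfying \eqref{e:exponents}. This last property is unchanged when $F$ is multiplied by a positive constant, since $\kappa$ and $\eta$ can both be increased slightly.

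For polynomials, case (1) can be checked over $\C$.

\begin{Lem}\label{l:complex}
Consider a family of forms in which $F_u$ is non-singular over $\C$. Suppose that the complexification of \eqref{e:jets} is onto for some $x_1,\ldots,x_k\in\C^n$ with $F_u(x_i)=0$. Then the family has order $k$ at $(u,0)$.
\end{Lem}
\begin{proof}
Some maximal minor of \eqref{e:jets} is a polynomial in $(x_1,\ldots,x_k)$ that does not vanish identically on the $k$-th power of the complex cone $F_u=0$. Since $n\geq3$, this cone is irreducible, and every non-empty open subset of $M_0(u)$ is Zariski dense in it. So the minor does not vanish identically on any component of the real analytic manifold $M_0(u)^k$. Its zero set there has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orbit}]
By scaling, it suffices to prove the result for the family $F_g(x)=F_0(xg)$ with $g\in\GL_n(\R)$ of positive determinant. We show that it has order $n-1$ at every point. By a linear change of variables we may take $g$ to be the identity. The derivatives in the parameters then span the space generated by the forms $P_{ij}=x_i^{d-1}x_j$.

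Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis. For $1\leq i\leq n-1$ choose $\zeta_i\in\C$ such that $z_i=\mathbf e_i+\zeta_i\mathbf e_n$ lies on the cone $F_0=0$. Since $d\geq3$, we have $\nabla P_{ij}(z_l)=0$ for distinct $i,l\leq n-1$. On the other hand
$$\nabla P_{ij}(z_i)=\mathbf e_j+(d-1)(z_i)_j\,\mathbf e_i,\qquad 1\leq j\leq n,$$
and these $n$ vectors have determinant $d$. So \eqref{e:jets} is onto at $z_1,\ldots,z_{n-1}$. The theorem follows from Lemma \ref{l:complex} and Proposition \ref{p:dense} with $k=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ternary}]
For $k=5/2$ the second inequality in \eqref{e:exponents} reads $7\kappa+2\eta<5$. Fix $Q_0$ and $0<c<c'<c_{Q_0}$. Apply Proposition \ref{p:dense} with $c'$ and with slightly larger $\kappa$ and $\eta$. For almost every $u$ near $0$ in $\cH$ and every $\lambda$ near $1$, it shows that the lower limit in \eqref{e:dense} for $\lambda Q_u$ is at least $c'/\lambda>c$.

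The map $(\lambda,u)\mapsto\lambda Q_u$ is a local diffeomorphism, so this bound holds for almost every form near $Q_0$. Letting $c$ run over the rationals and taking countable covers proves the first statement. The second follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
We use the following part of the Alexander--Hirschowitz theorem \cite{AH}. If $d\geq3$ and $nk<\binom{n+d-1}{d}$, then for general $z_1,\ldots,z_k\in\C^n$ the map \eqref{e:jets}, defined on all forms of degree $d$, is onto. The exceptional triples of that theorem, $(n,d,k)=(3,4,5)$, $(4,4,9)$, $(5,4,14)$ and $(5,3,7)$, are excluded by the strict inequality. We take $k=k_{n,d}$.

For (1), fix such points. By surjectivity there is a complex form $G$ with $\nabla G(z_i)\neq0$ and $z_i\cdot\nabla G(z_i)=0$ for all $i$. By Euler's identity the $z_i$ are non-singular zeros of $G$. By the implicit function theorem, every complex form near $G$ has $k$ zeros at which \eqref{e:jets} is onto. The set of complex forms with this property is constructible and has an interior point, so it contains a non-empty Zariski open set. It therefore contains almost every real form. Since almost every real form is non-singular over $\C$, Lemma \ref{l:complex} and Proposition \ref{p:dense} give (1).

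For (2), note that independence depends only on the directions of the points. For positive definite $F$ the surface $F=1$ projects diffeomorphically onto the unit sphere. Hence the family has order $k$ at $(F,1)$. Here $d\geq4$ and $k\geq4$, so we can choose $\vartheta'>\vartheta$ with $2\leq d\vartheta'<\frac{nk}{k+1}$.

Define $\xi_1=1$ and $\xi_{j+1}=\xi_j+\xi_j^{1-\vartheta'}$. Apply Proposition \ref{p:deficit} with $W=\R^n$, $a=1$, $t=\xi_j^{1/d}$ and $\delta=t^{-d\vartheta'}$. Near a given positive definite form, the forms with no value within $\xi_j^{1-\vartheta'}$ of $\xi_j$ have measure $O(t^{\e-k(n-d\vartheta')})$. There are $O(T^{d\vartheta'})$ indices $j$ with $T\leq t<2T$, and $d\vartheta'<k(n-d\vartheta')$, so these measures are summable. Thus for almost every form and all large $j$ there is a value within $\xi_j^{1-\vartheta'}$ of $\xi_j$. Since $\vartheta'>\vartheta$, this proves (2).
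\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Fix $k$. Polynomials of degree at most $2k-1$ can take arbitrary values and gradients at any $k$ distinct points of $\R^n$. Choose $m$ so that $P_1,\ldots,P_m$ span the restrictions of these polynomials to the sphere. Fix the $\omega_j$ with $j>m$, and regard \eqref{e:smooth} as a family with parameter $u=(\omega_1,\ldots,\omega_m)\in(-1,1)^m$.

At a unit vector $x$, the gradient of $\|x\|^dP(x/\|x\|)$ is $d\,P(x)\,x$ plus the gradient of $P$ along the sphere. Hence any $k$ points on distinct rays are independent, and the family has order $k$ everywhere. By Proposition \ref{p:dense} and Fubini's theorem, almost surely $F$ is $(\kappa,\eta)$-dense in the range \eqref{e:exponents}. Letting $k\to\infty$ gives every $\kappa<n-d$ and $\eta<d$.

Finally, the constant function lies in the span of $P_1,\ldots,P_m$. By Sard's theorem and Fubini's theorem, $0$ is almost surely a regular value of the restriction of $F$ to the sphere. If $F$ takes both signs, its zero set is then a non-empty smooth cone, and $c_F>0$.
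\end{proof}

\end{document}
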